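\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Transverse regularity and vanishing theorem]{Transverse regularity and the Lichnerowicz vanishing theorem for foliated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct closed simply connected spin manifolds that admit no metric of positive scalar curvature, but are fibered by smooth spheres of positive sectional curvature whose tangent planes form a Lipschitz subbundle. For Lipschitz foliations, this gives a negative answer to the question of whether positive scalar curvature along the leaves implies positive scalar curvature on the manifold, and it shows that Zhang's vanishing theorem fails. We then prove that the vanishing theorem holds for every foliation with smooth leaves that is transversely $C^1$. The threshold therefore lies between Lipschitz and $C^1$.
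\end{abstract}

\section{Introduction}

This article concerns the passage from positive scalar curvature along the leaves of a foliation to positive scalar curvature on the manifold that carries it. Let $\calf$ be a smooth foliation of a closed oriented $n$-manifold $M$, with a leafwise metric of positive scalar curvature. Connes \cite{Co} proved that $\widehat A(M)=0$ if $\calf$ is spin. Zhang \cite{Zh} proved that if $M$ is spin, then the full Dirac index $\alpha(M)\in KO_n(\mathrm{pt})$ vanishes, including its mod $2$ part. Later work treats the complex Rosenberg index \cite{SY} and quantitative estimates \cite{Ch,ChS}.

Behind these results is an old question, recorded in \cite[Remark C14]{MS} and in the introduction of \cite{Zh}: must $M$ itself admit a metric of positive scalar curvature? Zhang's theorem gives a positive answer for simply connected manifolds of dimension at least five.

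The theorems above assume that $\calf$ is smooth, whereas longitudinal index theory only differentiates along leaves. The index theory of Connes--Skandalis \cite{CS} and Moore--Schochet \cite{MS} allows foliations that are merely continuous in the transverse direction. Likewise, the Roe $C^*$-algebra and the vanishing theorem of Tang, Willett and Yao \cite{TWY} are built from the Riemannian geometry of the fibers of a groupoid. Foliations with smooth leaves and low transverse regularity are also common in dynamics. So one would like to know whether transverse smoothness is needed to draw conclusions about $M$, and if so, how much.

We show that it is needed, and we locate the threshold. A foliation has class $C^{\infty,\Lip}$, respectively $C^{\infty,1}$, if its charts and all their leafwise derivatives are Lipschitz, respectively $C^1$ (see Definition \ref{def:class} for details).

\begin{thm}[Theorem \ref{thm:counter}]\label{thm:A}
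Let $n\geq 9$ with $n\equiv 1,2 \pmod 8$, and let $2\leq p\leq n-7$. There is a closed simply connected spin Riemannian $n$-manifold $M$ with a foliation $\calf$ of class $C^{\infty,\Lip}$ such that:
\begin{enumerate}
\item the leaves are smoothly embedded $p$-spheres, with positive sectional curvature in the induced metric;
\item $\calf$ is smooth outside a disc contained in a single leaf;
\item $\alpha(M)\neq0$, so $M$ admits no metric of positive scalar curvature.
\end{enumerate}
\end{thm}

The tangent bundle of this foliation is an integrable Lipschitz subbundle of $TM$. Products with tori give closed counterexamples to the question in every dimension $n\geq9$, and products with $\R$ give open ones. One continuous transverse derivative restores the vanishing theorem.

\begin{thm}[Theorem \ref{thm:vanishing}]\label{thm:B}
If a closed spin manifold $M$ has a foliation of class $C^{\infty,1}$ with a leafwise metric of positive scalar curvature, then $\alpha(M)=0$.
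\end{thm}

For closed simply connected manifolds of dimension at least five, the answer to the question is thus yes in class $C^{\infty,1}$ and no in class $C^{\infty,\Lip}$.

The examples have two further consequences. Their holonomy groupoids, Roe $C^*$-algebras and longitudinal Dirac operators are those of a product fibration, so these data alone cannot force $\alpha(M)=0$ (Remark \ref{rem:roe}). They also show that the theorem of Lawson and Yau \cite{LY} fails for free $SU(2)$-actions generated by Lipschitz vector fields (Example \ref{ex:LY}).

The proof of Theorem \ref{thm:A} applies the Alexander trick across the leaves, with the leaf coordinates as parameters. Its topological input is the theorem of Crowley, Schick and Steimle \cite{CSS} on the Gromoll filtration. This filtration was brought into the study of scalar curvature by Hitchin \cite{Hi}, and Farrell and Jones \cite{FJ} used it to construct Anosov diffeomorphisms of exotic tori.

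The proof of Theorem \ref{thm:B} uses Connes' bundle of transverse metrics \cite{Co} and Zhang's idea of deforming a Dirac operator on it \cite{Zh}, with a potential of the kind used in \cite{Ce,Ze}. For a $C^1$ foliation, the lifted foliation on that bundle is only continuous, so the usual adiabatic metric has no classical curvature. We replace it by a metric glued from smooth models along individual plaques.

We do not settle the question for smooth foliations on manifolds with arbitrary fundamental group. Also, the obstruction in our examples is $2$-torsion, and we do not decide whether the rational statement $\widehat A(M)=0$ survives in the Lipschitz class.

Section \ref{sec:prelim} fixes the regularity classes and recalls the facts about homotopy spheres that we use. In Section \ref{sec:twist} we transplant a foliation from $M$ to its connected sum with a homotopy sphere. Section \ref{sec:models} constructs the metric on Connes' bundle. Both main theorems are deduced in Section \ref{sec:obstr}, and the Appendix contains the index computation.

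\section{Foliations with smooth leaves}\label{sec:prelim}

Throughout, $M$ is a smooth manifold of dimension $n=p+q$, and foliations have dimension $p$ and codimension $q$. We write $B^k(r)$ for the open ball of radius $r$ in $\R^k$, and $D^k$ for the closed unit ball.

\subsection{Regularity classes}

\begin{defn}\label{def:class}
A foliation $\calf$ of \emph{class $C^{\infty,0}$} is given by an atlas of homeomorphisms $\Phi$ from products $U\times T\subset\R^p\times\R^q$ of open sets onto open subsets of $M$, with the following properties:
\begin{enumerate}
\item the transition maps have locally the form $(x,z)\mapsto(\tau(x,z),\gamma(z))$;
\item each $\Phi(\cdot,z)$ is a smooth immersion;
\item every derivative $\partial_x^a\Phi$ is continuous on $U\times T$.
\end{enumerate}
The foliation has \emph{class $C^{\infty,\Lip}$} if the charts are locally bi-Lipschitz and every $\partial_x^a\Phi$ is locally Lipschitz. It has \emph{class $C^{\infty,1}$} if the charts are $C^1$ diffeomorphisms and every $\partial_x^a\Phi$ is $C^1$.
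\end{defn}

In the three cases, the tangent bundle $F\subset TM$ of the leaves is respectively continuous, Lipschitz and $C^1$. A \emph{leafwise metric} $g^F$ is a family of Riemannian metrics on the leaves whose coefficients, with all their $x$-derivatives, are continuous in each chart. Its scalar curvature $k^F$ is a continuous function on $M$. Any smooth Riemannian metric on $M$ induces a leafwise metric.

\subsection{Homotopy spheres}

For a closed spin $n$-manifold $M$, let $\alpha(M)\in KO_n(\mathrm{pt})$ be the index of the $Cl_n$-linear Dirac operator. It is additive under connected sum, and it vanishes if $M$ has a metric of positive scalar curvature \cite{Hi,LM}.

A compactly supported diffeomorphism $H$ of $\R^{n-1}$ extends to a diffeomorphism of $S^{n-1}$, and so defines a homotopy sphere $\Sigma_H=D^n\cup_HD^n$. We say that $H$ \emph{has $p$ parameters} if it has the form
\begin{equation}\label{eq:H}
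H(\theta,\xi)=(\theta,h_\theta(\xi)),\qquad \theta\in\R^p,\quad \xi\in\R^{n-1-p}.
\end{equation}
If $H$ has $p$ parameters, then it also has $p'$ parameters for every $p'\leq p$. Every class in $\pi_p\Diff_\partial(D^{n-1-p})$ is represented by a family $h_\theta$ as in \eqref{eq:H}, and the Gromoll map sends that class to $\Sigma_H$.

\begin{thm}[Crowley--Schick--Steimle \cite{CSS}]\label{thm:CSS}
Let $n\geq9$ with $n\equiv1,2\pmod8$. The composite of the Gromoll map on $\pi_{n-7}\Diff_\partial(D^6)$ with $\alpha$ is onto $KO_n(\mathrm{pt})=\mathbb Z/2$. In particular, there is a compactly supported diffeomorphism $H$ of $\R^{n-1}$ with $n-7$ parameters and $\alpha(\Sigma_H)\neq0$.
\end{thm}

\section{Twisting a foliation by a homotopy sphere}\label{sec:twist}

In this section $M$ is closed and oriented, $\calf$ is a smooth foliation of codimension $q\geq2$, and $g$ is a smooth Riemannian metric on $M$. We fix $H$ as in \eqref{eq:H}, with $p=\dim\calf$. After conjugating by a dilation, we may assume that $H$ is supported in $B^p(1)\times B^{q-1}(1)$.

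\subsection{The construction}

Choose a foliation chart with coordinates
\[
(\theta,t,x)\in B^p(2)\times(-3,3)\times B^{q-1}(3),
\]
in which the plaques are the sets where $(t,x)$ is constant. For $0<\eta\leq1$, consider the family of transverse cones
\[
C=\{(\theta,t,x): |\theta|\leq1,\ 0<t\leq2,\ |x|\leq\eta t\}.
\]
On $C$ we also use the coordinates $(\theta,t,\xi)$, where $\xi=x/(\eta t)\in D^{q-1}$. The apexes of the cones form a disc
\[
A=D^p\times\{(0,0)\},
\]
which lies in one leaf.

Cut $M$ along the $(n-1)$-disc $C\cap\{t=1\}$. Then identify the point $(\theta,1,\xi)$ on the upper side, where $t\geq1$, with the point $(\theta,1,h_\theta(\xi))$ on the lower side. Call the result $M'$. Since $H$ is the identity near the boundary of the disc, the collar coordinate $t$ gives $M'$ a smooth structure. Away from the cut, $M'$ is identified with $M$.

This operation takes place inside an $n$-ball. When performed on a disc in the equator of $S^n$, it produces $\Sigma_H$. Hence
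\begin{equation}\label{eq:sum}
M'\cong M\#\Sigma_H
\end{equation}
for a suitable orientation of $\Sigma_H$.

Define $\Theta:M\to M'$ by
\[
\Theta(\theta,t,\xi)=(\theta,t,h_\theta(\xi))\quad\text{on }C^-:=C\cap\{t\leq1\},
\]
and by the identity elsewhere. The two definitions agree along the cut, by the gluing rule. The map $\Theta$ is the identity near the lateral boundary of $C^-$, and it is a diffeomorphism near the cut by the definition of the smooth structure. It therefore restricts to a diffeomorphism $M\setminus A\to M'\setminus A$.

\begin{lem}\label{lem:lip}
The map $\Theta$ is a bi-Lipschitz homeomorphism, and it restricts to a smooth immersion on each leaf. The foliation $\calf':=\Theta(\calf)$ has class $C^{\infty,\Lip}$ and is smooth outside $A$.
\end{lem}

\begin{proof}
Only a neighborhood of $A$ needs attention. On the part of the chart where $t<1$, the functions $(\theta,t,x)$ are smooth coordinates for both $M$ and $M'$. Put $v(\theta,\xi)=h_\theta(\xi)-\xi$, which is smooth and compactly supported. In these coordinates $\Theta(\theta,t,x)=(\theta,t,x+u)$, where
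\begin{equation}\label{eq:u}
u(\theta,t,x)=\begin{cases}\eta t\,v\big(\theta,x/(\eta t)\big),&t>0,\\0,&t\leq0.\end{cases}
\end{equation}
For every multi-index $a$, the function $\partial_\theta^au$ is smooth where $(t,x)\neq0$, and it is positively homogeneous of degree one in $(t,x)$. It is therefore continuous across $(t,x)=0$, and its first derivatives are bounded on the complement of this set. So $\partial_\theta^au$ is Lipschitz.

The inverse of $\Theta$ has the same form, with $h_\theta^{-1}$ in place of $h_\theta$. Hence $\Theta$ is bi-Lipschitz. Each plaque is mapped to the graph of the smooth function $\theta\mapsto(t,x+u(\theta,t,x))$. Composing $\Theta$ with smooth foliation charts for $\calf$ now gives an atlas of class $C^{\infty,\Lip}$.
\end{proof}

\subsection{The leafwise geometry}

The Lipschitz constant of $u$ across the leaves need not be small. Along the leaves, however, $u$ is as small as we please, and this is all that the leafwise curvature sees.

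\begin{thm}\label{thm:twist}
For every $\epsilon>0$, one can choose $\eta$ and a smooth Riemannian metric $g'$ on $M'\cong M\#\Sigma_H$ such that, on every leaf of $\calf$, the metrics induced by $\Theta^*g'$ and by $g$ differ by less than $\epsilon$ in the $C^2$ norm.
\end{thm}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi(t)=0$ for $t\leq1/3$ and $\chi(t)=1$ for $t\geq2/3$. Define
\[
g'=\chi(t)\,\Theta_*g+(1-\chi(t))\,g\quad\text{on }C^-,
\]
and $g'=g$ elsewhere. Near $A$ this metric equals $g$. Near the cut it equals $\Theta_*g$ on both sides. Near the lateral boundary of $C^-$ we have $\Theta_*g=g$. Thus $g'$ is smooth on $M'$.

Let $P$ be a plaque that meets $C^-$. The function $t$ is constant on $P$, and
\[
(\Theta^*g'-g)|_P=(1-\chi(t))\,(\Theta^*g-g)|_P.
\]
By \eqref{eq:u}, we have $|\partial_\theta^au|\leq C_a\eta$, with $C_a$ independent of $\eta$ and $P$. So the embedding $\Theta|_P$ differs from the inclusion of $P$ by $O(\eta)$ in $C^3$. The right side above is therefore $O(\eta)$ in $C^2$, uniformly in $P$. Outside $C^-$ the two leafwise metrics agree.
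\end{proof}

\section{Local models on Connes' bundle}\label{sec:models}

In this section $M$ is closed, $\calf$ has class $C^{\infty,1}$ and codimension $q\geq1$, and $g^F$ is a leafwise metric. Fix a smooth subbundle $\nu\subset TM$ complementary to $F$. Fix also a smooth connection and a smooth inner product $s$ on $\nu$, and an auxiliary smooth metric on $M$ with exponential map $\Exp$.

Let $Y=GL(q,\R)/O(q)$ be the space of positive definite matrices, with an invariant metric $g_Y$. It is complete and simply connected, and its curvature is bounded and nonpositive. Connes' bundle $\calm\to M$ is the smooth bundle of inner products on $\nu$; its fiber is $Y$. Let $V$ be its vertical tangent bundle, with the metric defined by $g_Y$. For $y\in\calm$ lying over $m\in M$, put
\[
Z(y)=-\exp_y^{-1}(s(m))\in V_y,\qquad \rho(y)=|Z(y)|,
\]
where $\exp$ is taken in the fiber. The fiberwise exponential map at $s$ identifies $\calm$ with the total space of a Euclidean vector bundle. Under radial parallel transport, $V$ becomes the pullback of that bundle and $Z$ its tautological section.

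\subsection{Smooth charts along plaques}

Choose finitely many foliation charts $\Phi_j$, defined on $B^p(4)\times B^q(4)$, such that the sets $\Phi_j(B^p(1)\times B^q(1))$ cover $M$. Let $\mathrm{pr}:TM\to\nu$ be the projection along $F$. For $|x|,|z|\leq3$ and small $w\in\R^q$, define
\[
L_{j,z}(x)=\mathrm{pr}\circ\partial_z\Phi_j(x,z):\R^q\to\nu,\qquad
E_{j,z}(x,w)=\Exp_{\Phi_j(x,z)}\big(L_{j,z}(x)w\big).
\]
The frame $L_{j,z}$ is parallel for the Bott connection along the plaque. For fixed $z$, both maps are smooth, and they depend continuously on $z$ in the $C^\infty$ topology. Moreover, $E_{j,z}(\cdot,0)$ is an embedding, and $dE_{j,z}$ is invertible at $w=0$. By compactness, there is $w_0>0$ such that each $E_{j,z}$ embeds $B^p(3)\times B^q(w_0)$, with bounds on all derivatives of $E_{j,z}$ and its inverse that are independent of $z$.

Extend $L_{j,z}$ to a frame of $\nu$ over the image of $E_{j,z}$, by parallel transport along the curves $r\mapsto E_{j,z}(x,rw)$. For small $\epsilon>0$, let
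\[
\Psi_{j,z}(x,\zeta,y)\in\calm
\]
be the inner product on $\nu$ at the point $E_{j,z}(x,\epsilon\zeta)$ whose Gram matrix in this frame is $y\in Y$. This is a smooth chart on $\calm$.

\begin{defn}
Let $0<\beta\leq1$. The \emph{model metric} in the chart $\Psi_{j,z}$ is
\[
G_{j,z}=g^F_{j,z}+\beta^{-2}g_Y+y(d\zeta,d\zeta),
\]
where $g^F_{j,z}$ is the metric of the plaque $\Phi_j(\cdot,z)$, written in the variable $x$. The \emph{model connection} $\nabla^{j,z}$ on $V$ is the pullback of the Levi-Civita connection of $Y$.
\end{defn}

The next lemma is where the continuous transverse derivative is used.

\begin{lem}\label{lem:models}
Fix $\beta$ and $R$. Consider the charts $\Psi_{j,z}$ with $|z|\leq1$, restricted to the region where $|x|\leq2$, $|\zeta|\leq3$ and $\rho\leq R$. On their overlaps, for every $k$:
\begin{enumerate}
\item the transition maps are bounded in $C^k$, independently of small $\epsilon$;
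\item the model metrics, and the model connections, differ by terms that tend to zero in $C^k$ as $\epsilon\to0$, uniformly over all pairs of charts.
\end{enumerate}
\end{lem}

\begin{proof}
In the region considered, $y$ stays in a compact subset of $Y$. We first treat two special kinds of transition, allowing $\zeta$ to range over any fixed bounded set.

\emph{The same plaque in two foliation charts.} Suppose that locally $\Phi_j(x,z)=\Phi_{j'}(\tau(x,z),\gamma(z))$, and put $b=D\gamma(z)$. Differentiating in $z$ and projecting to $\nu$ gives
\[
L_{j,z}(x)=L_{j',\gamma(z)}(\tau(x,z))\,b.
\]
The transition from $\Psi_{j,z}$ to $\Psi_{j',\gamma(z)}$ is therefore exactly
\[
(x,\zeta,y)\longmapsto\big(\tau(x,z),\ b\zeta,\ (b^{-1})^{T}y\,b^{-1}\big).
\]
Here $b$ is a constant matrix, which ranges over a compact subset of $GL(q,\R)$. This transition has bounded derivatives, and it preserves both the model metric and the model connection.

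\emph{Nearby plaques in the same foliation chart.} Drop the index $j$, and compare $z$ with $z+\epsilon a$, where $a$ is bounded. Write
\[
\partial_z\Phi(x,z)\,a=L_z(x)a+\partial_x\Phi(x,z)\,u(x).
\]
The function $u$ is smooth, with uniformly bounded derivatives. Every $x$-derivative of $\Phi$ is $C^1$, and $L_z$ is continuous in $z$ together with its $x$-derivatives. So in smooth local coordinates on $M$ we have
\begin{align*}
E_{z+\epsilon a}(x,\epsilon\zeta)
&=\Phi(x,z)+\epsilon\,\partial_z\Phi(x,z)\,a+\epsilon L_z(x)\zeta+o(\epsilon)\\
&=E_z\big(x+\epsilon u(x),\ \epsilon(\zeta+a)\big)+o(\epsilon).
\end{align*}
The errors are $o(\epsilon)$ in $C^k$ as functions of $(x,\zeta)$, uniformly in $z$ and $a$. Apply $E_z^{-1}$ and divide the second coordinate by $\epsilon$. The two frames of $\nu$ differ by $o(1)$ in $C^k$, so the transition from $\Psi_{z+\epsilon a}$ to $\Psi_z$ is
\[
(x,\zeta,y)\longmapsto(x,\zeta+a,y)+o(1)\quad\text{in }C^k.
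\]
Translations in $\zeta$ preserve the models, and $g^F_{z+\epsilon a}-g^F_z=o(1)$ in $C^k$. Both assertions follow in this case.

Now suppose that $\Psi_{j,z}$ and $\Psi_{j',z'}$ overlap above a point $m\in M$. Then $m$ is within $O(\epsilon)$ of both plaques. Since the foliation charts are locally bi-Lipschitz,
\[
m=\Phi_j(x_0,z_0)=\Phi_{j'}(x_0',z_0'),\qquad |z_0-z|+|z_0'-z'|=O(\epsilon).
\]
Near the fiber over $m$, pass from $\Psi_{j,z}$ to $\Psi_{j,z_0}$, then to $\Psi_{j',z_0'}$, and then to $\Psi_{j',z'}$. Each step is one of the two special transitions, which completes the proof.
\end{proof}

\subsection{Gluing the models}

We say that a metric on $\calm$ and a connection on $V$ are \emph{cylindrical at infinity} if, for large $\rho$, the metric is the sum of $d\rho^2$ and a fixed metric on the sphere bundle, and the connection is pulled back from the sphere bundle.

\begin{prop}\label{prop:metric}
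There is a constant $C$ with the following property. For all $R>0$ and $0<\beta\leq1$, there are a smooth metric $G$ on $\calm$ and a smooth metric connection $\nabla$ on $V$, cylindrical at infinity, such that on $\{\rho\leq R\}$
\begin{equation}\label{eq:bounds}
\Sc_G\geq\min k^F-C\beta^2,\qquad |R^\nabla|\leq C\beta^2,\qquad |d\rho|\leq C,\qquad |\nabla Z|\leq C(1+\beta\rho).
\end{equation}
The bound on $d\rho$ is asserted where $\rho>0$.
\end{prop}

\begin{proof}
We first check the bounds for a single model. The model metric is the product of a plaque with
\[
\big(Y\times\R^q,\ \beta^{-2}g_Y+y(d\zeta,d\zeta)\big).
\]
This second factor is homogeneous under the affine group. After rescaling $\zeta$, its metric is $\beta^{-2}$ times a fixed one. Its scalar curvature is thus a constant times $\beta^2$. The curvature of the model connection also has norm $O(\beta^2)$.

In the chart, $s$ is a map $(x,\zeta)\mapsto s(x,\zeta)\in Y$. Its $x$-derivative is bounded independently of $R$, $\beta$ and small $\epsilon$, and its $\zeta$-derivative is $O(\epsilon)$. Since $Y$ is a Hadamard manifold, $\exp_y^{-1}$ is $1$-Lipschitz. Hence the $x$-derivatives of $Z$ and $\rho$ are bounded by a fixed constant, and their $\zeta$-derivatives tend to zero on $\{\rho\leq R+1\}$.

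Along $Y$, the function $\rho$ is $1$-Lipschitz, and the covariant derivative of $Z$ is the Hessian of $\rho^2/2$. By Hessian comparison, this has $g_Y$-norm at most $C(1+\rho)$. Measuring these derivatives with the model metric introduces a factor $\beta$. So each model satisfies \eqref{eq:bounds} once $\epsilon$ is small.

For each $j$, choose a maximal $\epsilon$-separated subset of $\overline{B^q(1)}$, and use the charts $\Psi_{j,z}$ with $z$ in this set. By the second computation in Lemma \ref{lem:models}, the regions $\{|x|\leq3/2,\ |\zeta|\leq2\}$ of these charts cover $M$ for small $\epsilon$. The larger regions $\{|x|\leq2,\ |\zeta|\leq3\}$ have bounded multiplicity, because those containing a given point have their parameters $z$ in a ball of radius $O(\epsilon)$ for each $j$.

Take a fixed cutoff in $(x,\zeta)$, equal to one on the smaller region and supported in the interior of the larger one. Normalizing these cutoffs gives a smooth partition of unity $\{\varphi_{j,z}\}$. By Lemma \ref{lem:models}(1), its derivatives in the charts are bounded independently of $\epsilon$. On $\{\rho\leq R+1\}$, set
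\[
G=\sum\varphi_{j,z}\,G_{j,z},\qquad \nabla=\sum\varphi_{j,z}\,\nabla^{j,z}.
\]
By Lemma \ref{lem:models}(2), in each chart these differ from the model by $o(1)$ in $C^2$. With $R$ and $\beta$ fixed, choose $\epsilon$ so small that the resulting errors in \eqref{eq:bounds} are at most $\beta^2$. Finally, extend $G$ and $\nabla$ from $\{\rho\leq R\}$ so that they are cylindrical at infinity.
\end{proof}

\section{Scalar curvature obstructions}\label{sec:obstr}

\subsection{The vanishing theorem in class $C^{\infty,1}$}

\begin{thm}\label{thm:vanishing}
Let $M$ be a closed spin manifold with a foliation of class $C^{\infty,1}$ and a leafwise metric with $k^F>0$. Then $\alpha(M)=0$.
\end{thm}

\begin{proof}
For $q=0$ this is the theorem of Lichnerowicz and Hitchin, so assume $q\geq1$. Put $\sigma=\min k^F$ and $e=Z/\rho$. We will apply Lemma \ref{lem:index} to $\calm$. For this we need a positive lower bound for the function
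\[
Q=\tfrac14\Sc_G-c|R^\nabla|+\psi(\rho)^2-c|\nabla(\psi(\rho)e)|,
\]
where $c$ is the dimensional constant of that lemma and $\psi$ is to be chosen.

Take $G$ and $\nabla$ from Proposition \ref{prop:metric}, and suppose that $\psi$ is nonnegative and nondecreasing. Since $|\nabla e|\leq|\nabla Z|/\rho$, the bounds \eqref{eq:bounds} give, on $\{0<\rho\leq R\}$,
\begin{equation}\label{eq:Q}
Q\geq\frac\sigma4-C_1\beta^2+\psi^2-C_1\Big(\psi'+\frac\psi\rho+\beta\psi\Big).
\end{equation}
The constant $C_1>0$ is independent of $R$, $\beta$ and $\psi$. Set
\[
a=\sqrt{\sigma/8},\qquad b=\frac a{4C_1},\qquad R=\frac\pi{2b},
\]
and choose $\beta\leq1$ with $(C_1+C_1^2/2)\beta^2\leq\sigma/16$. Now fix $G$ and $\nabla$ for these values of $R$ and $\beta$.

The function $a\tan(b\rho)$ tends to infinity as $\rho\to R$. So for every $K>0$ there is a smooth function $\psi$ that equals $a\tan(b\rho)$ near zero, equals $K$ for $\rho\geq R$, and satisfies
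\[
0\leq\psi'\leq\frac ba(a^2+\psi^2).
\]
Since $\tan$ is odd, the section $\psi(\rho)e$ is smooth at $\rho=0$. Integrating the inequality for $\psi'$ gives
\[
b\rho\geq\arctan(\psi/a)\geq\frac{a\psi}{a^2+\psi^2},
\]
so $\psi/\rho\leq(b/a)(a^2+\psi^2)$ as well. Consequently
\[
C_1\Big(\psi'+\frac\psi\rho\Big)\leq\frac{a^2+\psi^2}2,\qquad C_1\beta\psi\leq\frac{\psi^2+C_1^2\beta^2}2.
\]
Substituting into \eqref{eq:Q} yields $Q\geq\sigma/8$ on $\{\rho\leq R\}$, for every $K$.

On $\{\rho\geq R\}$, the quantities $\Sc_G$, $|R^\nabla|$ and $|\nabla e|$ are bounded, because the data are cylindrical at infinity. There $Q\geq K^2-C_2(1+K)$, with $C_2$ independent of $K$. For all large $K$, we therefore have $Q\geq\sigma/8$ on the whole of $\calm$. Lemma \ref{lem:index} gives $\alpha(M)=0$.
\end{proof}

\begin{cor}\label{cor:sc}
Let $M$ be closed and simply connected, of dimension at least five. If $M$ has a foliation of class $C^{\infty,1}$ with positive leafwise scalar curvature, then $M$ admits a metric of positive scalar curvature.
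\end{cor}

\begin{proof}
If $M$ is not spin, it admits such a metric by \cite{GL}. If $M$ is spin, it admits one if and only if $\alpha(M)=0$, by \cite{St}. Apply Theorem \ref{thm:vanishing}.
\end{proof}

\subsection{Counterexamples in class $C^{\infty,\Lip}$}

Any smooth foliation of positive leafwise scalar curvature, in suitable dimension and codimension, gives rise to a counterexample.

\begin{thm}\label{thm:counter}
Let $M$ be a closed spin manifold of dimension $n\geq9$, with $n\equiv1,2\pmod8$. Suppose that $M$ has a smooth foliation of codimension at least $7$ with positive leafwise scalar curvature. Then there is a homotopy sphere $\Sigma$ such that:
\begin{enumerate}
\item $M\#\Sigma$ has a smooth Riemannian metric and a foliation of class $C^{\infty,\Lip}$, smooth outside a disc in one leaf, whose leaves have positive scalar curvature in the induced metric;
\item $\alpha(M\#\Sigma)\neq0$.
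\end{enumerate}
For $M=S^p\times S^{n-p}$ with $2\leq p\leq n-7$, the leaves can be taken to be $p$-spheres whose sectional curvatures are arbitrarily close to $1$.
\end{thm}

\begin{proof}
Choose a smooth leafwise metric of positive scalar curvature, and extend it to a smooth metric $g$ on $M$. The leaves have dimension $p\leq n-7$. By Theorem \ref{thm:CSS}, there is a diffeomorphism $H$ with $p$ parameters such that $\Sigma=\Sigma_H$ has $\alpha(\Sigma)\neq0$.

Apply Lemma \ref{lem:lip} and Theorem \ref{thm:twist}. Since $M$ is compact, positivity of the leafwise scalar curvature survives a sufficiently small leafwise $C^2$ perturbation. This proves (1). We have $\alpha(M)=0$ by Theorem \ref{thm:vanishing}. Hence \eqref{eq:sum} and additivity give $\alpha(M\#\Sigma)=\alpha(\Sigma)\neq0$, for either orientation of $\Sigma$.

For the last assertion, start from the product of the unit round metrics and the foliation by the spheres $S^p\times\{z\}$.
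\end{proof}

The manifold $(S^p\times S^{n-p})\#\Sigma$ is simply connected, so this proves Theorem \ref{thm:A}. By Theorem \ref{thm:vanishing}, this manifold has no foliation of class $C^{\infty,1}$ with positive leafwise scalar curvature, of any dimension.

\begin{ex}
Let $N=(S^2\times S^7)\#\Sigma^9$ be the nine-dimensional example. Taking leaves times points gives foliations of $N\times T^k$ and $N\times\R$, of class $C^{\infty,\Lip}$, by $2$-spheres of uniformly positive curvature. Since $\alpha(N)\neq0$, the manifold $N\times T^k$ has no metric of positive scalar curvature \cite{Ro}, and $N\times\R$ has no complete one \cite{Ze}. This gives closed counterexamples in every dimension $n\geq9$, as well as open counterexamples.
\end{ex}

\begin{ex}\label{ex:LY}
Lawson and Yau \cite{LY} proved that a closed manifold with an effective smooth action of a compact connected nonabelian Lie group has a metric of positive scalar curvature. Let $SU(2)$ act on the first factor of $S^3\times S^7$, and conjugate the action by $\Theta$. We obtain a free action on $(S^3\times S^7)\#\Sigma^{10}$, with smooth orbits. A generating vector field $X$ of the original action is tangent to the leaves. Near $A$ it is carried to $(X+X(u))\circ\Theta^{-1}$, which is Lipschitz by the proof of Lemma \ref{lem:lip}. Thus a free $SU(2)$-action generated by Lipschitz vector fields does not imply the existence of a metric of positive scalar curvature.
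\end{ex}

\begin{rem}\label{rem:roe}
The homeomorphism $\Theta$ induces an isomorphism between the holonomy groupoids of $\calf$ and $\calf'$, and this isomorphism is smooth along the fibers. If we give $\calf'$ the transported leafwise metric, it is an isometry on each fiber. It therefore identifies the coarse structures, Haar systems and Roe $C^*$-algebras of \cite{TWY}, together with the real or complex longitudinal Dirac operators. For the sphere fibrations above, these operators are invertible. Nevertheless $\alpha(M)=0$ and $\alpha(M')\neq0$. So a proof of Zhang's theorem through the $K$-theory of these algebras must use the transverse differentiable structure in addition.
\end{rem}

\section{Appendix}

We record the index statement used in Theorem \ref{thm:vanishing}. It is a standard form of the Thom isomorphism; compare \cite[Section 2]{Zh}, and see \cite{Ze} for Clifford-linear Callias operators.

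Let $M$ be a closed spin $n$-manifold, and let $\pi:W\to M$ be a Euclidean vector bundle of rank $N$. Write $V=\pi^*W$, let $\rho$ be the fiber norm, and let $e$ be the tautological unit section of $V$ over $\{\rho>0\}$.

\begin{lem}\label{lem:index}
There is a constant $c=c(n,N)$ with the following property. Let $G$ be a metric on $W$ and $\nabla$ a metric connection on $V$, both cylindrical at infinity. Let $\psi\geq0$ be a function such that $\psi(\rho)e$ is smooth on $W$ and $\psi=K$ for large $\rho$, where $K$ is sufficiently large in terms of $G$ and $\nabla$. If
\[
Q=\tfrac14\Sc_G-c|R^\nabla|+\psi^2-c|\nabla(\psi e)|
\]
has a positive lower bound, then $\alpha(M)=0$.
\end{lem}

\begin{proof}
Let $\mathfrak S_M$ be the $Cl_n$-linear spinor bundle of $M$. Using $TW\cong\pi^*TM\oplus V$, form the graded real Clifford module
\[
\mathfrak S=\pi^*\mathfrak S_M\,\widehat\otimes\,\Lambda^*V.
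\]
A vertical vector $v$ acts by $v\wedge{}-\iota_v$. The bundle $V$ has a second action, $\hat c(v)=v\wedge{}+\iota_v$, which anticommutes with Clifford multiplication by $TW$. Locally, $\mathfrak S$ is a spinor bundle for $TW$ twisted by a spinor bundle for $V$. So the Levi-Civita connection of $G$ and the connection $\nabla$ define a connection on it, with Dirac operator $D$.

The operator
\[
\cald=D+\hat c(\psi e)
\]
is odd, self-adjoint and $Cl_n$-linear. The anticommutator of $D$ and $\hat c(\psi e)$ is a bundle endomorphism bounded by a dimensional multiple of $|\nabla(\psi e)|$. Hence, for a suitable $c$, the Lichnerowicz formula gives $\cald^2\geq Q$. If $Q$ has a positive lower bound, then $\cald$ is invertible and its index in $KO_n(\mathrm{pt})$ is zero.

It remains to identify this index. For large $K$, the term $\psi^2$ dominates all other terms of $Q$ outside a compact set. By homotopy invariance and excision for Callias operators, the index does not change when we vary the metric, the connection and $\psi$ subject to this condition.

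We may therefore compute it with a connection metric on $W$ that is Euclidean on the fibers, and with $\psi(\rho)=\lambda\rho$ for large $\lambda$. The vertical part of $\cald$ is then the Witten deformation of $d+d^*$ by the function $\lambda\rho^2/2$. Its kernel on each fiber is spanned by the Gaussian $e^{-\lambda\rho^2/2}$, in degree zero. These kernels form a trivial real line bundle over $M$, and the vertical operator has a spectral gap of order $\sqrt\lambda$ on their orthogonal complements. By the multiplicative property of the index \cite{LM}, the index of $\cald$ is that of the Dirac operator of $M$, which is $\alpha(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ce} S. Cecchini, \emph{A long neck principle for Riemannian spin manifolds with positive scalar curvature}, Geom. Funct. Anal. 30 (2020), 1183--1223.

\bibitem{Ch} H. Chen, \emph{Positive scalar curvature on foliations: leafwise band width}, arXiv:2609.24786.

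\bibitem{ChS} H. Chen and G. Su, \emph{Positive scalar curvature on foliations: long neck problem}, arXiv:2610.10344.

\bibitem{Co} A. Connes, \emph{Cyclic cohomology and the transverse fundamental class of a foliation}, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123 (1986), 52--144.

\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem{CSS} D. Crowley, T. Schick and W. Steimle, \emph{The Gromoll filtration, Toda brackets and positive scalar curvature}, J. Topol. 11 (2018), 1077--1111.

\bibitem{FJ} F. T. Farrell and L. E. Jones, \emph{Anosov diffeomorphisms constructed from $\pi_1\Diff(S^n)$}, Topology 17 (1978), 273--282.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

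\bibitem{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{LY} H. B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. 49 (1974), 232--244.

\bibitem{MS} C. C. Moore and C. Schochet, \emph{Global analysis on foliated spaces}, MSRI Publications 9, Springer, 1988.

\bibitem{Ro} J. Rosenberg, \emph{$C^*$-algebras, positive scalar curvature, and the Novikov conjecture. III}, Topology 25 (1986), 319--336.

\bibitem{St} S. Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. 136 (1992), 511--540.

\bibitem{SY} G. Su and Z. Yi, \emph{Leafwise positive scalar curvature and the Rosenberg index}, arXiv:2502.02325.

\bibitem{TWY} X. Tang, R. Willett and Y.-J. Yao, \emph{Roe $C^*$-algebra for groupoids and generalized Lichnerowicz vanishing theorem for foliated manifolds}, arXiv preprint, 2016.

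\bibitem{Ze} R. Zeidler, \emph{Band width estimates via the Dirac operator}, J. Differential Geom. 122 (2022), 155--183.

\bibitem{Zh} W. Zhang, \emph{Positive scalar curvature on foliations}, Ann. of Math. 185 (2017), 1035--1068.

\end{thebibliography}
\end{document}
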